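\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sublinear but Polynomial Regret in Zero-Sum Games\\ with Arbitrary Convex Strategy Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider repeated zero-sum games with a bounded bilinear payoff and arbitrary convex strategy sets in $\R^d$. On simplices, the minimax regret of deterministic learning dynamics is $\Theta(\log d)$. On general sets, optimistic mirror descent gives regret $O(d)$ and duality gap $O(d/T)$ after $T$ rounds.
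We show that every such game admits a deterministic dynamic with regret $\tilde O(d^{3/5})$ at all horizons, and that $T$ matrix-vector queries suffice for a gap of $\tilde O(d^{3/2}/T^{5/2})$.
Conversely, we construct sets on which every deterministic dynamic has regret $\tilde\Omega(\sqrt d)$, and on which $T$ queries leave a gap of $\tilde\Omega(d/T^2)$ for $\sqrt d\le T\le cd/\log d$.
We obtain matching bounds in two settings. The minimax regret is $\tilde\Theta(\sqrt d)$ for payoffs that factor boundedly through a Hilbert space, and it is $\tilde\Theta(d^{1/4})$ when one strategy set is a Euclidean ball.
The upper bounds rest on a reduction from solving a game to chasing nested convex bodies, in which the two players use different Euclidean structures. The lower bounds rest on a random tree code.
\end{abstract}

\section{Introduction}
In a bilinear zero-sum game, two players choose points $x$ and $y$ from known convex sets $X$ and $Y$, and the second pays the first $\ip{x}{Ay}\in[-1,1]$. The matrix $A$ is unknown. After each round the players see the gradients $Ay$ and $A^\top x$, and each aims for small regret. When $X$ and $Y$ are simplices, this is a matrix game. Other sets describe games whose pure strategies are paths, allocations or policies, and more generally games with exponentially many actions whose payoff is bilinear in $d$ known features.

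For simplices, the problem is well understood. Optimistic Hedge has regret $O(\log(mn))$ with $m$ and $n$ actions \citep{RS13,SALS15}. \citet{Tsu26} recently showed that the minimax regret of deterministic dynamics is $\Theta(\sqrt{\log m\log n})$ for a wide range of $m$ and $n$. In particular, optimistic Hedge is optimal among them when $m=n$.

Much less is known beyond the simplex. For arbitrary sets in $\R^d$, optimistic mirror descent and mirror prox \citep{Nem04} can be run in the norms of the smallest enclosing ellipsoids. This gives social regret $O(d)$ and duality gap $O(d/T)$, whereas the lower bound inherited from the simplex is only $\Omega(\log d)$. Hence we ask:
\begin{center}
\emph{How does the optimal regret grow with the dimension when the strategy sets are arbitrary?}
\end{center}

\paragraph{Contributions of this paper.}
We show that, for deterministic dynamics, the growth is neither logarithmic nor linear. Table~\ref{tab:results} lists the results.

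For every pair of strategy sets, $T$ queries suffice for a duality gap of $\tilde O(d^{3/2}/T^{5/2})$ (Theorem~\ref{thm:upper}). This yields regret $\tilde O(d^{3/5})$ at all horizons. In the other direction, there are sets on which the regret is $\tilde\Omega(\sqrt d)$ and the gap is $\tilde\Omega(d/T^2)$ (Theorem~\ref{thm:lower}). The two bounds on the gap meet when $T$ is of order $d$, up to logarithms. They thus identify $1/d$ as the accuracy at which nothing is much better than reading the whole matrix.

The bounds match in two settings. In the first, the payoff is an inner product of unknown linear images of $x$ and $y$ of norm at most one. In the second, one player's set is a Euclidean ball, as in least squares over a convex set. We do not determine the exponent of the regret in full generality: it lies between $1/2$ and $3/5$.

\begin{table}[t]
\centering
\caption{Worst-case bounds for deterministic methods on sets in $\R^d$, up to logarithmic factors. The gaps are for $\sqrt d\le T\le cd/\log d$. The norms are defined in Section~\ref{sec:setting}.}
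\label{tab:results}
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Regret}&\multicolumn{2}{c}{Gap after $T$ queries}\\
Games&Lower&Upper&Lower&Upper\\
\midrule
$\|A\|\le1$&$d^{1/2}$&$d^{3/5}$&$d/T^2$&$d^{3/2}/T^{5/2}$\\
$\gamma_2(A)\le1$&$d^{1/2}$&$d^{1/2}$&$d/T^2$&$d/T^2$\\
$\|A\|\le1$, $Y$ a Euclidean ball&$d^{1/4}$&$d^{1/4}$&$d^{1/2}/T^{3/2}$&$d^{1/2}/T^{3/2}$\\
\bottomrule
\end{tabular}
\end{table}

The main technical step is a reduction to chasing nested convex bodies. We keep the set of strategy pairs that beat by $\varepsilon$ every proposal made so far. The next proposal is a proximal step, taken from a center of this set, on the part of $A$ that is already known. We show that the center must then move by at least $\sqrt{\varepsilon/\lambda}$ in most iterations, where $\lambda$ is an average of the leading singular values of the unknown part (Lemma~\ref{lem:move}). It remains to make both the movement and the singular values small. We do this with an enclosing ellipsoid for one player, and with the $\ell$-position and a Steiner point for the other.

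For the lower bound, we construct $A=\sum_t(u_t-u_{t-1})v_t^\top$ against the algorithm, as \citet{Tsu26} does. On a simplex, that construction halves a set of actions in every round, so it stops after about $\log d$ rounds. We allow the sequences $\ip{u_t}{x}$ and $\ip{v_t}{y}$ to have errors of bounded Euclidean norm. A random tree code then sustains the construction for about $\sqrt d$ rounds.

\paragraph{Related work.}
Fast rates in self-play go back to \citet{DDK11}. \citet{Far22} give dynamics for general convex games whose regret is logarithmic in $T$ and polynomial in the dimension. For query complexity, \citet{KOS25,KOS26} show that $\tilde O(\varepsilon^{-2/3})$ queries suffice for simplex--simplex and ball--simplex games. This is nearly optimal \citep{KS24,WF26}. These results concern two specific geometries. We borrow from Karmarkar et al.\ the idea of charging poorly predicted steps to a Schatten norm of the unknown part of the matrix. The rank-one form of our hard matrices is due to \citet{KS24} and \citet{Tsu26}.

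Our method is a level method in the sense of \citet{LNN95}. The Steiner point and the truncation argument that bounds its movement come from the work of \citet{BKLLS20} on nested convex body chasing; \citet{Sel20} introduces a functional version. Movement bounds for centers of nested sets have also been applied to nonsmooth minimization in nonstandard geometries \citep{MG26}. Tree codes originate in \citet{Sch96}. The factorization in Lemma~\ref{lem:factor} extends the classical logarithmic bound for triangular truncation \citep{KP70}.

\section{Problem Setting and Preliminaries}\label{sec:setting}
This section defines the model and records three facts from convex geometry. The letters $C$ and $c$ denote positive absolute constants that may change between occurrences. We write $B_2^n$ for the Euclidean unit ball, and $\|\cdot\|_F$ and $\|\cdot\|_\op$ for the Frobenius and operator norms. The notation $\tilde O$, $\tilde\Omega$ and $\tilde\Theta$ hides powers of the logarithm of the dimension.

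\paragraph{Setup.}
A \emph{strategy set} is a compact convex set that spans its ambient space. Let $X\subset\R^m$ and $Y\subset\R^n$ be strategy sets, and let $Z=X\times Y$. For $A\in\R^{m\times n}$, define
\[
\|A\|=\max_{x\in X,\,y\in Y}|\ip{x}{Ay}|,\qquad
\gamma_2(A)=\inf_{A=\Phi^\top\Psi}\ \max_{x\in X}\|\Phi x\|_2\,\max_{y\in Y}\|\Psi y\|_2 .
\]
Then $\|A\|\le\gamma_2(A)$. On simplices, $\|A\|\le1$ says that all entries lie in $[-1,1]$.

In round $t$, the players choose $(x_t,y_t)\in Z$ and observe $Ay_t$ and $A^\top x_t$. Their regrets are
\[
\Reg_T^x=\max_{x\in X}\sum_{t=1}^T\ip{x-x_t}{Ay_t},\qquad
\Reg_T^y=\max_{y\in Y}\sum_{t=1}^T\ip{x_t}{A(y_t-y)} .
\]
For a matrix $M$ and pairs $z=(x,y)$ and $z'=(x',y')$, put
\[
\omega_M(z,z')=\ip{x}{My'}-\ip{x'}{My},\qquad \gap(z')=\max_{z\in Z}\omega_A(z,z').
\]
The duality gap is convex and nonnegative on $Z$, and it is at most $2$ when $\|A\|\le1$. Directly from the definitions,
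\begin{equation}\label{eq:regret-gap}
\Reg_T^x+\Reg_T^y=T\gap\Bigl(\frac1T\sum_{t=1}^T(x_t,y_t)\Bigr),\qquad
\max\{\Reg_T^x,\Reg_T^y\}\le\sum_{t=1}^T\gap(x_t,y_t).
\end{equation}

\paragraph{Learning dynamics and query algorithms.}
We use the class of \emph{deterministic learning dynamics} of \citet{Tsu26}. Each player's choice may be any function of $X$, $Y$, and the past strategies and feedback of both players. Our lower bounds allow the horizon to be known, and our dynamics do not use it.

A \emph{query algorithm} adaptively submits pairs $(x,y)\in\R^m\times\R^n$, receives $(Ay,A^\top x)$, and finally outputs a point of $Z$. Computation is not restricted.

An invertible linear change of the coordinates of $x$ or $y$ affects neither the problem nor the norms above. We may therefore replace each set by any invertible linear image of it, which is called a \emph{position}.

\paragraph{Convex geometry.}
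Let $Y_\pm=\conv(Y\cup-Y)$. For a symmetric convex body $K\subset\R^n$, let $K^\circ$ be its polar, and let $w(K)=\E\max_{y\in K}\ip{g}{y}$ with $g\sim N(0,I)$. Proofs of the following facts can be found in \citet{AGM15}.
\begin{itemize}
\item[(F1)] \emph{John's theorem.} Every strategy set $X\subset\R^m$ has a position, the L\"owner position of $X_\pm$, in which $X\subset B_2^m$ and $I=\sum_jc_jx_jx_j^\top$ for some $x_j\in X$ and $c_j>0$ with $\sum_jc_j=m$. In this position, every matrix $M$ with $m$ columns satisfies $\|M\|_F^2\le m\max_{x\in X}\|Mx\|_2^2$.
\item[(F2)] \emph{The $MM^*$ estimate} \citep{FT79,Pis82}. Every symmetric convex body $K\subset\R^n$ has a position, the $\ell$-position, in which $w(K)=1$ and $w(K^\circ)\le Cn\log(2n)$.
\item[(F3)] \emph{The low $M^*$ estimate} \citep{PT86}. For every symmetric convex body $K\subset\R^n$ and $1\le k<n$, there is a $k$-dimensional subspace $S$ such that $\|u\|_2\le Cw(K)/\sqrt k$ for all $u\in K\cap S^\perp$.
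\end{itemize}

\section{Main Results}\label{sec:main}
We first state the upper bounds, which hold for every pair of strategy sets.

\begin{theorem}\label{thm:upper}
Let $X\subset\R^m$ and $Y\subset\R^n$ be strategy sets, and let $T\ge1$. In each of the following cases, there is a deterministic algorithm that makes at most $T$ queries and outputs a pair $z$ with the stated gap.
\begin{itemize}
\item[(i)] For every $A$ with $\|A\|\le1$: $\ \gap(z)\le C\sqrt m\,n\log^{3/2}(2n)\,/\,T^{5/2}$.
\item[(ii)] For every $A$ with $\gamma_2(A)\le1$: $\ \gap(z)\le C\sqrt{mn}\,/\,T^2$.
\item[(iii)] For $Y=B_2^n$ and every $A$ with $\|A\|\le1$: $\ \gap(z)\le C\min\{T^{-1/2},\sqrt m\,T^{-3/2}\}$.
\end{itemize}
\end{theorem}

The proof is in Sections~\ref{sec:method} and~\ref{sec:upper}. The players can be interchanged, so $n$ may be taken to be the smaller dimension in (i). In (ii), the algorithm is not given a factorization of $A$.

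\begin{theorem}\label{thm:lower}
Let $m,n\ge2$ and $1\le T\le c\min\{m/\log m,\,n/\log n\}$. There are strategy sets $X\subset\R^m$ and $Y\subset\R^n$ for which the following holds with
\[
\varepsilon_T=\frac{c}{\sqrt{\log m\log n}}\,\min\Bigl\{1,\frac{\sqrt m}{T}\Bigr\}\min\Bigl\{1,\frac{\sqrt n}{T}\Bigr\}.
\]
\begin{itemize}
\item[(i)] For every deterministic algorithm with fewer than $T$ queries, there is a matrix $A$ with $\gamma_2(A)\le1$ on which the output has gap at least $\varepsilon_T$.
\item[(ii)] For every deterministic learning dynamic, there is a matrix $A$ with $\gamma_2(A)\le1$ on which $\Reg_T^x+\Reg_T^y\ge T\varepsilon_T$.
\end{itemize}
Both statements also hold with $Y=B_2^n$ and $\varepsilon_T=c\min\{T^{-1/2},\sqrt{m/\log m}\;T^{-3/2}\}$.
\end{theorem}

The proof is in Section~\ref{sec:lower}. To express the consequences for regret, let
\[
\mathcal R(d)=\sup_{X,Y\subset\R^d}\ \inf_{\text{dynamics}}\ \sup_{\|A\|\le1}\ \sup_{T\ge1}\ \max\{\Reg_T^x,\Reg_T^y\},
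\]
where the infimum ranges over deterministic learning dynamics. Define $\mathcal R_{\gamma_2}(d)$ in the same way with the constraint $\gamma_2(A)\le1$, and define $\mathcal R_{\rm ball}(d)$ by fixing $Y=B_2^d$.

\begin{corollary}\label{cor:regret}
For all sufficiently large $d$,
\[
\frac{c\sqrt d}{\log d}\le\mathcal R(d)\le C(d\log d)^{3/5},\qquad
\frac{c\sqrt d}{\log d}\le\mathcal R_{\gamma_2}(d)\le C\sqrt d,\qquad
c\Bigl(\frac d{\log d}\Bigr)^{1/4}\le\mathcal R_{\rm ball}(d)\le Cd^{1/4}.
\]
\end{corollary}

\begin{corollary}\label{cor:query}
Let $m=n=d$ be sufficiently large, and let $1/d\le\varepsilon\le c/\log d$. In the worst case over strategy sets, the number of queries that deterministic algorithms need to reach gap $\varepsilon$ when $\|A\|\le1$ is
\[
\tilde\Omega\bigl(d^{1/2}\varepsilon^{-1/2}\bigr)\qquad\text{and}\qquad\tilde O\bigl(d^{3/5}\varepsilon^{-2/5}\bigr).
\]
When $\gamma_2(A)\le1$, it is $\tilde\Theta(\sqrt{d/\varepsilon})$.
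\end{corollary}

Both corollaries are proved in Section~\ref{sec:corollaries}.

\begin{remark}
If the maps $\Phi$ and $\Psi$ in a factorization with $\gamma_2(A)\le1$ were known, optimistic mirror descent in the corresponding seminorms would have social regret $O(1)$. The bound $\mathcal R_{\gamma_2}(d)=\tilde\Theta(\sqrt d)$ is thus the cost of not knowing the right Euclidean structure.
\end{remark}

\section{A Level Method with a Learned Model}\label{sec:method}
This section gives the template behind all three parts of Theorem~\ref{thm:upper}, and shows that it stops unless its centers move far.

A \emph{center map} assigns a point $\ctr(K)\in K$ to every nonempty compact convex set $K\subset Z$. For $\alpha>0$, we equip $\R^m\times\R^n$ with the inner product
\[
\ip{z}{z'}_\alpha=\alpha\ip{x}{x'}+\alpha^{-1}\ip{y}{y'}
\]
and its norm $\|\cdot\|_\alpha$. We denote the two parts of a pair $z$ by $z^x$ and $z^y$.

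\begin{algorithm}[t]
\caption{Level method}\label{alg:level}
\KwIn{a center map, an initial model $M_0\in\R^{m\times n}$, parameters $\varepsilon,\lambda,\alpha>0$, and $k\ge1$}
Set $K_1=Z$\;
\For{$t=1,\ldots,k$}{
Query $s_t=\ctr(K_t)$\;
Let $P_t$ and $R_t$ be the orthogonal projections onto the spans of the $x$-parts and of the $y$-parts of $s_1,q_1,\ldots,s_{t-1},q_{t-1},s_t$\;
Set $M_t=A-(I-P_t)(A-M_0)(I-R_t)$\;
Query the saddle point $q_t\in Z$ of $\ip{x}{M_ty}-\frac{\lambda\alpha}2\|x-s_t^x\|_2^2+\frac{\lambda}{2\alpha}\|y-s_t^y\|_2^2$\;
Set $K_{t+1}=\{z\in K_t:\omega_A(z,q_t)\ge\varepsilon\}$\;
\lIf{$K_{t+1}=\emptyset$}{stop and output a point of $\conv\{q_1,\ldots,q_t\}$ of least gap}
}
\end{algorithm}

Algorithm~\ref{alg:level} makes at most $2k$ queries and uses no other information about $A$. Indeed, write $E=A-M_0$. Then $M_t=M_0+P_tE+ER_t-P_tER_t$, and $P_tE$ and $ER_t$ are determined by the answers so far. The answer to $q_t$ determines the linear function $\omega_A(\cdot,q_t)$. Hence $K_{t+1}$ and the gaps of all points of $\conv\{q_1,\ldots,q_t\}$ are known.

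If the algorithm does not stop, we also define $s_{k+1}=\ctr(K_{k+1})$, and we define $P_{k+1}$ and $R_{k+1}$ by the same rule as before.

\begin{lemma}\label{lem:move}
Let $j=\lceil k/2\rceil$, and suppose that the $j$ largest singular values of $E=A-M_0$, padded with zeros if necessary, sum to at most $j\lambda$. If Algorithm~\ref{alg:level} stops, its output has gap less than $\varepsilon$. Otherwise,
\[
\|s_{t+1}-s_t\|_\alpha^2\ge\varepsilon/\lambda\qquad\text{for more than $k/2$ indices }t\in\{1,\ldots,k\}.
\]
\end{lemma}

\begin{proof}
If $K_{t+1}$ is empty, then $\max_{z\in Z}\min_{i\le t}\omega_A(z,q_i)<\varepsilon$. By the minimax theorem, some $q\in\conv\{q_1,\ldots,q_t\}$ has $\max_{z\in Z}\omega_A(z,q)<\varepsilon$. This proves the first claim.

Now suppose that the algorithm does not stop. Define
\[
B_t=(P_{t+1}-P_t)\,E\,(R_{t+1}-R_t),\qquad\tau_t=\|B_t\|_\op .
\]
We first show that $\tau_t>\lambda$ for fewer than $j$ indices. The projections $P_{t+1}-P_t$ have mutually orthogonal ranges, and so do the projections $R_{t+1}-R_t$. Therefore the top left and right singular vectors $a_t$ and $b_t$ of the nonzero matrices $B_t$ form two orthonormal systems, and $\ip{a_t}{Eb_t}=\tau_t$. By Ky Fan's maximum principle, any $j$ of these numbers sum to at most $j\lambda$. Thus at most $j-1<k/2$ of them exceed $\lambda$.

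Fix $t$ with $\tau_t\le\lambda$, and put $u=s_{t+1}-s_t$ and $v=q_t-s_t$. Adding the optimality conditions of the two players at $q_t$ gives
\begin{equation}\label{eq:prox}
\omega_{M_t}(z,q_t)\le\lambda\ip{q_t-s_t}{z-q_t}_\alpha\qquad\text{for all }z\in Z.
\end{equation}
The residual $E_t=A-M_t=(I-P_t)E(I-R_t)$ satisfies $E_t^\top s_t^x=0$ and $E_ts_t^y=0$. Moreover, the $x$-parts of $u$ and $v$ lie in the range of $P_{t+1}$, and their $y$-parts lie in the range of $R_{t+1}$. Hence
\[
\omega_{E_t}(s_{t+1},q_t)=\omega_{E_t}(u,v)=\omega_{B_t}(u,v)
\le\tau_t\bigl(\|u^x\|_2\|v^y\|_2+\|v^x\|_2\|u^y\|_2\bigr)\le\lambda\|u\|_\alpha\|v\|_\alpha ,
\]
where the last step is the Cauchy--Schwarz inequality. Since $s_{t+1}\in K_{t+1}$, combining this with \eqref{eq:prox} at $z=s_{t+1}$ gives
\[
\varepsilon\le\omega_A(s_{t+1},q_t)\le\lambda\ip{v}{u-v}_\alpha+\lambda\|u\|_\alpha\|v\|_\alpha
\le\lambda\bigl(2\|u\|_\alpha\|v\|_\alpha-\|v\|_\alpha^2\bigr)\le\lambda\|u\|_\alpha^2 .\qedhere
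\]
\end{proof}

The assumption of Lemma~\ref{lem:move} holds in particular if
\begin{equation}\label{eq:lambda}
\lambda\ge\sqrt{2/k}\;\|E\|_F\qquad\text{or}\qquad\lambda\ge(2/k)\,\|E\|_*,
\end{equation}
where $\|E\|_*$ is the sum of all singular values.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
We first give an overview. For parts (ii) and (iii), both sets lie in unit balls and the center is the point of least norm, which typically moves by $O(k^{-1/2})$ per iteration. For a general game with $m=n=d$, this choice gives only $d/T^{3/2}$, because (F1) only ensures $\|A\|_F\le d$.

For part (i), we therefore treat the players differently. We keep $X$ in the position of (F1), which controls the Frobenius norm, and put $Y_\pm$ in $\ell$-position. This has two benefits. A Steiner point of subsets of $Y$ typically moves by only $\tilde O(1/k)$ per iteration. In addition, $k$ preliminary queries reduce the Euclidean norm of the unknown part of every gradient $A^\top x$ to $\tilde O(n/\sqrt k)$.

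\subsection{A center that moves slowly}
The next center acts as a least-norm point in $x$ and as a Steiner point in $y$.

\begin{lemma}\label{lem:center}
Suppose that $X\subset B_2^m$ and $w(Y_\pm)=1$. There is a center map with the following property. Let $K_1\supset\cdots\supset K_{k+1}$ be nonempty compact convex subsets of $Z$, let $s_t=\ctr(K_t)$, and let $r=2\sqrt{\log(2k)}$. Then for at least $k/2$ indices $t\in\{1,\ldots,k\}$,
\[
\|s_{t+1}^x-s_t^x\|_2^2\le\frac4k\qquad\text{and}\qquad\|s_{t+1}^y-s_t^y\|_2\le\frac{6r}k .
\]
\end{lemma}

\begin{proof}
For a nonempty compact convex $K\subset Z$ and $g\in\R^n$, define
\[
h_K(g)=\max_{(x,y)\in K}\bigl\{\ip{g}{y}-\|x\|_2^2\bigr\}.
\]
This function is convex and Lipschitz, so it is differentiable almost everywhere. At a point of differentiability, every maximizer has $y=\nabla h_K(g)$, and strict concavity then determines $x$. Call this maximizer $(x_K(g),y_K(g))$. With $g\sim N(0,I)$, define
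\[
\ctr(K)=\E\,(x_K(g),y_K(g))\in K .
\]

Put $\delta_t=h_{K_t}-h_{K_{t+1}}\ge0$ and $D_t=\E\,\delta_t(g)$. We have $\E h_{K_1}(g)\le w(Y_\pm)=1$. Evaluating the objective at any fixed point of $K_{k+1}$ shows that $\E h_{K_{k+1}}(g)\ge-1$. Hence $\sum_tD_t\le2$, and $D_t\le4/k$ for at least $k/2$ indices. Fix such an index $t$.

For the $x$-part, the maximizer over $K_{t+1}$ also lies in $K_t$. First-order optimality of the maximizer over $K_t$ therefore gives $\delta_t(g)\ge\|x_{K_t}(g)-x_{K_{t+1}}(g)\|_2^2$. By Jensen's inequality, $\|s_{t+1}^x-s_t^x\|_2^2\le D_t\le4/k$.

For the $y$-part, Gaussian integration by parts gives
\[
s_t^y-s_{t+1}^y=\E\,\nabla\delta_t(g)=\E\,[g\,\delta_t(g)].
\]
Let $N(g)=\max_{y\in Y_\pm}\ip{g}{y}$, so that $0\le\delta_t\le2N+1$. Every $y\in Y_\pm$ satisfies $\sqrt{2/\pi}\,\|y\|_2=\E|\ip{g}{y}|\le1$, so $N$ is $\sqrt{\pi/2}$-Lipschitz. The Gaussian Poincar\'e inequality gives $\E N^2\le1+\pi/2<3$, and thus $(\E\delta_t^2)^{1/2}\le5$. For a unit vector $e$, the variable $\xi=\ip{e}{g}$ is standard normal, and $\E(\xi-r)_+^2\le e^{-r^2/2}$. Since $\delta_t\ge0$,
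\[
\E[\xi\,\delta_t]\le rD_t+\E[(\xi-r)_+\delta_t]\le\frac{4r}k+5e^{-r^2/4}=\frac{4r}k+\frac5{2k}\le\frac{6r}k .
\]
Taking the supremum over $e$ completes the proof.
\end{proof}

\subsection{Choice of the model and the parameters}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since the gap is at most $2$, we may assume that $T\ge3$. Let $k=\lfloor T/3\rfloor$, and put $X$ in the position of (F1).

\emph{Part (i).} If $T\ge n$, querying a basis of $\R^n$ reveals $A$, so assume that $T<n$. Put $Y_\pm$ in the position of (F2), and let $S$ be the subspace given by (F3) for the body $Y_\pm^\circ$. Use $k$ queries to learn $A$ on $S$. Then choose any matrix $M_0$ with $\|M_0\|\le1$ that agrees with $A$ on $S$. Such a matrix exists, because $A$ is one.

Let $E=A-M_0$ and $x\in X$. Since $\|E\|\le2$ and $E$ vanishes on $S$, we have $E^\top x\in2Y_\pm^\circ\cap S^\perp$. By (F2) and (F3), $\|E^\top x\|_2\le Cn\log(2n)/\sqrt k$. By (F1),
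\[
\|E\|_F\le F:=C\sqrt m\,n\log(2n)/\sqrt k .
\]
Run Algorithm~\ref{alg:level} with this model, the center of Lemma~\ref{lem:center}, and
\[
\lambda=\sqrt{2/k}\,F,\qquad\alpha=\frac{3r}{\sqrt k},\qquad\varepsilon=\frac{25r\lambda}{k^{3/2}} .
\]
Suppose that it does not stop. By Lemma~\ref{lem:center}, at least $k/2$ indices satisfy
\[
\|s_{t+1}-s_t\|_\alpha^2\le\frac{4\alpha}k+\frac{36r^2}{\alpha k^2}=\frac{24r}{k^{3/2}}<\frac\varepsilon\lambda .
\]
By \eqref{eq:lambda} and Lemma~\ref{lem:move}, more than $k/2$ indices satisfy the opposite inequality, which is a contradiction. So the algorithm stops, after at most $3k\le T$ queries in total, with gap below $\varepsilon$. Since $r\le2\sqrt{\log(2n)}$, this is the bound in (i).

\emph{Parts (ii) and (iii).} In (ii), put $Y$ in the position of (F1) as well. In both parts we then have $X\subset B_2^m$ and $Y\subset B_2^n$. Take $M_0=0$, $\alpha=1$ and $\varepsilon=4\lambda/k$, and let $\ctr(K)$ be the point of least Euclidean norm in $K$. Since $s_{t+1}\in K_t$, we have
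\[
\|s_{t+1}\|_2^2\ge\|s_t\|_2^2+\|s_{t+1}-s_t\|_2^2,
\qquad\text{and hence}\qquad
\sum_t\|s_{t+1}-s_t\|_2^2\le2 .
\]
If $\lambda$ satisfies \eqref{eq:lambda} and the algorithm does not stop, Lemma~\ref{lem:move} makes this sum larger than $(k/2)(4/k)=2$. So it stops with gap below $4\lambda/k$, and it remains to choose $\lambda$.

In (ii), write $A=\Phi^\top\Psi$ with $\|\Phi x\|_2\le\sqrt2$ on $X$ and $\|\Psi y\|_2\le\sqrt2$ on $Y$. By (F1), $\|A\|_*\le\|\Phi\|_F\|\Psi\|_F\le2\sqrt{mn}$. We may take $\lambda=4\sqrt{mn}/k$, which gives gap at most $16\sqrt{mn}/k^2$.

In (iii), $\|A^\top x\|_2\le1$ on $X$, so $\|A\|_F\le\sqrt m$ by (F1). We may take $\lambda=\sqrt{2m/k}$, which gives gap at most $4\sqrt{2m}/k^{3/2}$. The other bound in (iii) is standard. Run $k$ steps of online gradient descent on $B_2^n$ against best responses from $X$, using two queries per step. The gradients have norm at most $1$, so the average pair has gap $O(k^{-1/2})$.
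\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
We again begin with an overview. As in \citet{Tsu26}, we need vectors $u_t$ that are orthogonal to the first $t$ queries and all take the value $1$ at a common strategy $x^*$. On a simplex, the matrix is bounded because each sequence $t\mapsto\ip{u_t}{x}$ has bounded total variation. Here we ask only that this sequence be a mixture of steps plus an error of small Euclidean norm.

The vertices of our set correspond to the branches of a tree with nearly orthogonal vectors at its nodes (Lemma~\ref{lem:code}). The adversary descends the tree and projects each vector away from the queries (Lemma~\ref{lem:vectors}). A Fourier argument then bounds $\gamma_2(A)$ (Lemma~\ref{lem:factor}).

Throughout, let
\[
p=m-1,\qquad\delta=6\sqrt{T\log p/p},\qquad\rho=8\delta\sqrt T .
\]
We take the constant in the assumption on $T$ so small that $p\ge8$ and $\delta\le1/4$.

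\subsection{The code and the strategy set}
\begin{lemma}\label{lem:code}
There are vectors $b_\nu\in\R^p$, indexed by the words $\nu$ of length $1,\ldots,T$ over the alphabet $\{1,\ldots,p\}$, with the following properties.
\begin{itemize}
\item[(a)] Let $\theta$ and $\theta'$ be words of length $T$. The matrix that has one row $b_\nu$ for each distinct nonempty prefix $\nu$ of $\theta$ or $\theta'$ has all its singular values in $[1-\delta,1+\delta]$.
\item[(b)] Every word $\nu$ of length less than $T$, including the empty word, satisfies $\sum_{i=1}^pb_{\nu i}b_{\nu i}^\top\preceq9I$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw the vectors independently from $N(0,I/p)$. If a matrix has $l\le p$ such rows, then with probability at least $1-2e^{-a^2/2}$ all its singular values are within $(\sqrt l+a)/\sqrt p$ of $1$ \citep{DS01}.

For (a), use $l\le2T$ and $a=\sqrt{8T\log p}$. The deviation is at most $\delta$, and a union bound over the $p^{2T}$ pairs gives failure probability at most $2p^{-2T}$. For (b), use $l=p$ and $a=\sqrt p$. There are at most $p^T\le e^{p/576}$ words, so the failure probability is at most $2e^{p/576-p/2}$. The two probabilities sum to less than $1$.
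\end{proof}

For a word $\theta$ of length $T$, let $\sigma_\theta$ be the sum of $b_\nu$ over the $T$ nonempty prefixes $\nu$ of $\theta$. By (a), $\|\sigma_\theta\|_2\le(1+\delta)\sqrt T$. Define the strategy set
\begin{equation}\label{eq:set}
X=\{1\}\times\bigl(\conv\{\sigma_\theta\}_\theta+\rho B_2^p\bigr)\subset\R^m ,
\end{equation}
and let $u_0=(1,0)$, so that $\ip{u_0}{x}=1$ on $X$.

\subsection{Construction of the vectors $u_t$}
By a \emph{step} we mean a sequence $(\mathbf 1[t\le j])_{t=0}^T$ with $0\le j\le T$.

\begin{lemma}\label{lem:vectors}
For any sequentially given $x_1,\ldots,x_T\in\R^m$, one can choose $u_1,\ldots,u_T\in\R^m$, with $u_t$ depending only on $x_1,\ldots,x_t$, such that the following hold.
\begin{itemize}
\item[(a)] $\ip{u_t}{x_s}=0$ whenever $1\le s\le t\le T$.
\item[(b)] For every $x\in X$, the sequence $(\ip{u_t}{x})_{t=0}^T$ is a convex combination of steps plus a vector of Euclidean norm at most $2\rho$.
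\item[(c)] Some $x^*\in X$ has $\ip{u_t}{x^*}=1$ for all $0\le t\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi_t$ be the orthogonal projection of $\R^p$ onto the span of the last $p$ coordinates of $x_1,\ldots,x_t$. We will choose a word $\theta$ one letter at a time. Writing $\theta_{\le t}$ for its prefix of length $t$, we set
\[
\xi_t=\Pi_tb_{\theta_{\le t}},\qquad u_t=(0,\;b_{\theta_{\le t}}-\xi_t).
\]
Then (a) holds for any choice of the letters.

We choose the letters so that the matrix $\Xi$ with rows $\xi_t$ has $\|\Xi\|_\op\le\delta$. Put $\beta=p/(18T)$ and $H_t=\beta\sum_{s\le t}\xi_s\xi_s^\top$. At time $t$, let $\nu=\theta_{\le t-1}$ and $\zeta_i=\Pi_tb_{\nu i}$. Lemma~\ref{lem:code}(b) gives $\sum_i\zeta_i\zeta_i^\top\preceq9\Pi_t$. Taking traces gives $\sum_i\|\zeta_i\|_2^2\le9T$, so at least $p/2$ letters $i$ have $\beta\|\zeta_i\|_2^2\le1$. For each of them, $e^{\beta\zeta_i\zeta_i^\top}\preceq I+2\beta\zeta_i\zeta_i^\top$, and the Golden--Thompson inequality yields
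\[
\tr e^{H_{t-1}+\beta\zeta_i\zeta_i^\top}\le\tr e^{H_{t-1}}+2\beta\ip{\zeta_i}{e^{H_{t-1}}\zeta_i}.
\]
The average of the right-hand side over these letters is at most
\[
\Bigl(1+\frac{36\beta}p\Bigr)\tr e^{H_{t-1}}=\Bigl(1+\frac2T\Bigr)\tr e^{H_{t-1}} .
\]
We pick a letter that attains this bound. Then $\tr e^{H_T}\le e^2p$, and so $\|\Xi\|_\op^2\le(2+\log p)/\beta\le\delta^2$.

Let $B$ be the matrix with rows $b_{\theta_{\le t}}$, and let $U=B-\Xi$. By Lemma~\ref{lem:code}(a), all $T$ singular values of $U$ lie in $[1/2,3/2]$. Consider any word $\theta'$ of length $T$, and let $j$ be the length of its longest common prefix with $\theta$. The Gram matrix of the vectors in Lemma~\ref{lem:code}(a) is within $(1+\delta)^2-1\le\frac94\delta$ of the identity in operator norm. Apply it to the indicator vector of the prefixes of $\theta'$, and keep the coordinates of the prefixes of $\theta$. This shows that $B\sigma_{\theta'}$ is within distance $\frac94\delta\sqrt T$ of $(\mathbf 1[t\le j])_{t=1}^T$. Also, $\|\Xi\sigma_{\theta'}\|_2\le\frac54\delta\sqrt T$. Therefore
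\begin{equation}\label{eq:step}
\bigl\|U\sigma_{\theta'}-(\mathbf 1[t\le j])_{t=1}^T\bigr\|_2\le4\delta\sqrt T=\rho/2 .
\end{equation}
The ball in \eqref{eq:set} adds at most $\frac32\rho$ to this error, and the term with $t=0$ is exactly $1$. This proves (b).

For (c), take $\theta'=\theta$ in \eqref{eq:step}. Since the singular values of $U$ are at least $1/2$, there is a vector $e$ with $\|e\|_2\le\rho$ such that $U(\sigma_\theta+e)$ is the all-one vector. Then $x^*=(1,\sigma_\theta+e)$ has the required property.
\end{proof}

\subsection{The payoff matrix}
Construct $Y\subset\R^n$ as in \eqref{eq:set} with $n$ in place of $m$, and let $\rho'$ be the corresponding radius.

\begin{lemma}\label{lem:factor}
Let $(u_t)$ and $(v_t)$ be given by Lemma~\ref{lem:vectors} for $X$ and $Y$, respectively. Then $G=\sum_{t=1}^T(u_t-u_{t-1})v_t^\top$ satisfies
\[
\gamma_2(G)\le C\bigl(\sqrt{\log(2T)}+\rho\bigr)\bigl(\sqrt{\log(2T)}+\rho'\bigr).
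\]
\end{lemma}

\begin{proof}
Let $f_t=\ip{u_t}{x}$ for $0\le t\le T$, and let $f'_t=\ip{v_t}{y}$ for $1\le t\le T$. Extend both sequences by zero to $\mathbb Z$. With $\hat f(\phi)=\sum_tf_te^{-it\phi}$, Parseval's identity gives
\[
\ip{x}{Gy}=\sum_{t\in\mathbb Z}(f_t-f_{t-1})f'_t=\frac1{2\pi}\int_{-\pi}^\pi(1-e^{-i\phi})\,\hat f(\phi)\,\overline{\hat f'(\phi)}\,d\phi .
\]
Split $1-e^{-i\phi}$ into two factors of equal modulus. This writes $\ip{x}{Gy}$ as a Hilbert space inner product of a linear image of $x$ and a linear image of $y$. Their norms are $L(f)$ and $L(f')$, where
\[
L(f)^2=\frac1{2\pi}\int_{-\pi}^\pi|1-e^{-i\phi}|\,|\hat f(\phi)|^2\,d\phi .
\]
The function $L$ is a seminorm, and $L(f)\le\sqrt2\,\|f\|_2$. If $f$ is the indicator of an interval of at most $T+1$ integers, then $|\hat f|\le T+1$ and $|1-e^{-i\phi}|\,|\hat f|\le2$. The integrand is then at most $\min\{2(T+1),\,4/|1-e^{-i\phi}|\}$, so $L(f)^2\le C\log(2T)$. The claim follows from Lemma~\ref{lem:vectors}(b) and the triangle inequality.
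\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A query algorithm is padded to $T-1$ queries, and its output is treated as the $T$-th query. In both (i) and (ii), we thus face $T$ adaptively chosen pairs $(x_t,y_t)$.

Let $\Gamma$ be the upper bound in Lemma~\ref{lem:factor}, which depends only on $m$, $n$ and $T$. Given $(x_t,y_t)$, choose $u_t$ and $v_t$ by Lemma~\ref{lem:vectors}, and answer according to
\[
A_t=\frac1\Gamma\sum_{s=1}^t(u_s-u_{s-1})v_s^\top .
\]
Let $A=A_T$, so that $\gamma_2(A)\le1$. For $s>t$, Lemma~\ref{lem:vectors}(a) gives $\ip{v_s}{y_t}=0$ and $\ip{u_s}{x_t}=\ip{u_{s-1}}{x_t}=0$. Hence $Ay_t=A_ty_t$ and $A^\top x_t=A_t^\top x_t$. By induction on $t$, the deterministic method chooses the same pairs when it runs on the fixed matrix $A$.

Let $x^*$ and $y^*$ be given by Lemma~\ref{lem:vectors}(c). Then $A^\top x^*=0$, and the sum telescopes to give $Ay^*=(u_T-u_0)/\Gamma$. So every $(x,y)\in Z$ with $\ip{u_T}{x}=0$ satisfies
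\[
\gap(x,y)\ge\ip{x^*}{Ay}-\ip{x}{Ay^*}=\frac1\Gamma .
\]
This applies to the output in (i). It also applies to the average pair in (ii), where we then use \eqref{eq:regret-gap}. Finally, $\rho\le48T\sqrt{\log m/m}$ and $\rho'\le48T\sqrt{\log n/n}$, so
\[
\Gamma\le C\sqrt{\log m\log n}\;\Bigl(1+\frac T{\sqrt m}\Bigr)\Bigl(1+\frac T{\sqrt n}\Bigr).
\]
This proves the first version of the theorem.

For $Y=B_2^n$, keep the vectors $u_t$. Let $v_t$ be a unit vector orthogonal to $y_1,\ldots,y_t$ and to $v_1,\ldots,v_{t-1}$, which exists because $n\ge2T$. By Lemma~\ref{lem:vectors}(b), every $x\in X$ satisfies
\[
\|G^\top x\|_2=\bigl\|(\ip{u_t-u_{t-1}}{x})_{t=1}^T\bigr\|_2\le1+4\rho .
\]
So $\Gamma=1+4\rho$ ensures $\gamma_2(A)\le1$, through the factorization $\Phi=A^\top$, $\Psi=I$. With $y^*=T^{-1/2}\sum_tv_t$, the same argument gives gap at least $1/(\Gamma\sqrt T)$, as claimed.
\end{proof}

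\section{Proofs of the Corollaries}\label{sec:corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:regret}]
For the lower bounds, apply Theorem~\ref{thm:lower}(ii) with $T=\lfloor\sqrt d\rfloor$, or with $T=\lfloor\sqrt{d/\log d}\rfloor$ for the ball. The larger of the two regrets is at least half their sum, and $\|A\|\le\gamma_2(A)$.

For the upper bounds, let $\varepsilon(T)$ be the relevant bound in Theorem~\ref{thm:upper}. The players proceed in epochs $j=0,1,\ldots$, and both simulate the query algorithm with budget $2^j$ in epoch $j$. Let $\hat z_j$ be the output of epoch $j-1$, with $\hat z_0\in Z$ arbitrary.

In the first round of epoch $j$, the players choose $\hat z_j$. After that, they obtain the feedback of any $z\in Z$ by playing $(1-4^{-j})\hat z_j+4^{-j}z$ and using linearity. Since $X$ is convex and spans $\R^m$, every vector in $\R^m$ is a linear combination of two points of $X$, and the same holds for $Y$. So a query takes two rounds, and epoch $j$ has at most $3\cdot2^j$ rounds.

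By convexity, each pair played in epoch $j$ has gap at most $\gap(\hat z_j)+2\cdot4^{-j}$. By \eqref{eq:regret-gap}, both regrets are at most
\[
C+C\sum_{j\ge0}2^j\min\{1,\varepsilon(2^j)\}
\]
at every horizon. If $\varepsilon(T)=aT^{-\kappa}$ with $a\ge1$ and $\kappa\in\{2,5/2\}$, this is $O(a^{1/\kappa})$. Parts (i) and (ii) of Theorem~\ref{thm:upper} therefore give $O((d\log d)^{3/5})$ and $O(\sqrt d)$. For part (iii), splitting the sum at $2^j=\sqrt d$ gives $O(d^{1/4})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:query}]
The upper bounds restate parts (i) and (ii) of Theorem~\ref{thm:upper}. For the lower bound, take $T=\lfloor c'\sqrt{d/\varepsilon}/\log d\rfloor$ with a small constant $c'$. Since $\varepsilon\ge1/d$, Theorem~\ref{thm:lower} applies. If the constant in the condition $\varepsilon\le c/\log d$ is small enough, it gives $\varepsilon_T>\varepsilon$.
\end{proof}

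\section{Discussion}
\paragraph{The remaining gap.}
For general games, the exponent of the minimax regret lies in $[1/2,3/5]$. Theorem~\ref{thm:upper}(ii) shows that a better lower bound would have to use matrices for which $\gamma_2(A)$ is polynomially larger than $\|A\|$. Our upper bound fixes both Euclidean structures before the first query, and adapting them to the feedback may improve it.

\paragraph{Open problems.}
The hard matrix depends on the algorithm, so Theorem~\ref{thm:lower} does not cover randomized methods. Our dynamics use the feedback of both players, and we have not bounded their running time. It would be interesting to know whether regret sublinear in $d$ is attainable on all convex sets by efficient dynamics in which each player uses only its own gradients.

\end{document}
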